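\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}^n}
\newcommand{\Psd}{\mathbb{S}^n_+}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\leK}{\preceq_{\K}}
\newcommand{\geK}{\succeq_{\K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
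\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\maxq}{maxq}
\DeclareMathOperator{\fevc}{fevc}

\title[Grothendieck covers from linearly many samples]{%
  Grothendieck Covers from Linearly Many Samples:\\
  Adaptive Rounding and Sparsification in the Cut Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetto Proen\c{c}a, de Carli Silva, Sato, and Tun\c{c}el showed how a
randomized rounding algorithm can approximately solve, at the same time, a
quadratic maximization problem over the hypercube and a dual covering
problem. For cones of positive semidefinite $n\times n$ objectives, their
algorithm draws $O(n^2\log n)$ samples. We reduce this number to
$O(n/(\alpha-\beta)^2)$, where $\alpha$ is the rounding constant and
$\beta<\alpha$ is the target approximation factor. When all sign vectors are
feasible, we also remove the hypothesis that the objectives are positive
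semidefinite. The support size of our covers is worst-case optimal in both
$n$ and $\alpha-\beta$, for gaps down to order $n^{-1/2}$. The algorithm is
adaptive and solves $O(\log\log n)$ conic programs. With a single conic
program, we obtain the same support size from $O(n\log n)$ samples. The
proofs rest on a log-determinant estimate for truncated second moments and on
a one-sided, linear-size sparsification theorem for the cut cone.
\end{abstract}

\maketitle

\section{Introduction}

Randomized rounding of a semidefinite program (SDP) is usually run to find
one good sign vector, as in the algorithms of Goemans and
Williamson~\cite{GW} and Nesterov~\cite{Nes}. Benedetto Proen\c{c}a, de Carli
Silva, Sato, and Tun\c{c}el~\cite{BCST} showed that a weighted collection of
rounded vectors approximately solves a dual covering problem. They call such
collections \emph{Grothendieck covers}. Their concluding section raises the
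possibility of better sampling bounds for further families of cones. We prove
a linear bound for every cone in their Main Semidefinite Theorem, and for a
large class of cones outside it.

We begin with the basic example. Let $n\ge3$, let $\Sym$ be the space of
symmetric $n\times n$ matrices with the trace inner product, and let $\Psd$
be the positive semidefinite cone, with order $\succeq$. For $W,Z\in\Psd$,
consider
\[
  \maxq(W)\coloneqq\max_{s\in\cube}s\tp Ws,
  \qquad
  \fevc(Z)\coloneqq\min\Big\{\ones\tp y:\ y\ge0,\
     \sum_{s\in\cube}y_s\,ss\tp\succeq Z\Big\}.
\]
Write $\Ell\coloneqq\{Y\in\Psd:\diag(Y)=\ones\}$ for the elliptope. The
\emph{hyperplane rounding} of $Y\in\Ell$ is the sign vector $\xi$ of a
centered Gaussian vector with covariance $Y$. With square brackets denoting
entrywise application of a function, it satisfies~\cite{GW,Nes}
\begin{equation}\label{eq:arcsin}
  \E\,\xi\xi\tp=\tfrac2\pi\arcsin[Y]\succeq\tfrac2\pi Y.
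\end{equation}
We abbreviate ``with probability $1-O(1/n)$'' to ``w.h.p.''

\begin{theorem}[Tensor Sign Covering Theorem]\label{thm:psd}
Fix $\beta\in(0,2/\pi)$. From a nonzero $Z\in\Psd$, polynomial time and
$O(n)$ hyperplane roundings suffice to compute, w.h.p., a nonzero $W\in\Psd$,
a vector $\bar s\in\cube$, and weights $y\ge0$ on the rounded vectors such
that
\[
  \sum_s y_s\,ss\tp\succeq Z,\qquad
  \ones\tp y\le\tfrac1\beta\fevc(Z),\qquad
  \bar s\tp W\bar s\ge\beta\maxq(W).
\]
\end{theorem}

The bound in~\cite{BCST} for this case is $O(n\log n)$. At least $n$ vectors
are needed when $Z=I$.

We now turn to the general framework of~\cite{BCST}. Dual cones are taken in
$\Sym$. Let $\D,\K\subseteq\Sym$ be closed convex cones with
\begin{equation}\label{eq:standing}
  I\in\D\subseteq\Psd
  \qquad\text{and}\qquad
  \K\subseteq\D^*.
\end{equation}
The cone $\D$ describes the relaxation, and $\K$ contains the objectives. Put
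$\Ell(\D)\coloneqq\Ell\cap\D$ and $\F\coloneqq\{s\in\cube:ss\tp\in\D\}$. We
write $A\leK B$ if $\ip WA\le\ip WB$ for all $W\in\K$. A \emph{cover} of
$Z\in\K^*$ is a vector $y\in\R_+^{\F}$ with $\sum_s y_s\,ss\tp\geK Z$, and
its \emph{weight} is $\ones\tp y$. From now on, $\fevc(Z)$ is the least
weight of a cover of $Z$, and $\maxq(W)\coloneqq\max_{s\in\F}s\tp Ws$ for
$W\in\K$. A \emph{rounding algorithm with constant $\alpha\in(0,1]$} samples,
for each $Y\in\Ell(\D)$, a random vector $\xi_Y\in\F$ such that
\begin{equation}\label{eq:rounding}
  \E\,\xi_Y^{}\xi_Y\tp\geK\alpha Y.
\end{equation}
The goal is a \emph{$\beta$-certificate} for a pair $(W,Z)$. This consists of
$\beta$-approximate solutions to both problems and a proof of their quality;
see Definition~\ref{def:cert}.

The Main Semidefinite Theorem of~\cite{BCST} assumes $\K\subseteq\Psd$. For
fixed $\beta<\alpha$, it obtains a $\beta$-certificate from $O(n^2\log n)$
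samples, and sparsifies the cover to support size $O(n)$. We work under
\emph{either} of the following hypotheses:
\[
  \text{(P)}\quad \K\subseteq\Psd;
  \qquad\qquad
  \text{(C)}\quad \F=\cube.
\]
Hypothesis (C) places no further restriction on $\K$. It holds for $\D=\Psd$
and for its strengthening by triangle inequalities, which are the relaxations
used in the applications in~\cite{BCST}. Running times refer to the model in
Section~\ref{sec:framework}, where conic programs over $\D$ and $\K$ can be
nearly solved. In the next three theorems, all implied constants are
absolute.

\begin{theorem}[Main Sampling Theorem]\label{thm:main}
Assume \textup{(P)} or \textup{(C)}. Take a rounding algorithm with constant
$\alpha$, and let $\beta\in(0,\alpha)$. Given either an instance $Z\in\K^*$
of $\fevc$ or an instance $W\in\K$ of $\maxq$, one can compute in randomized
polynomial time an instance of the other problem and a $\beta$-certificate
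for $(W,Z)$, using
\[
  O\big(n/(\alpha-\beta)^2\big)
\]
samples from the rounding algorithm and $O(\log\log n)$ conic programs. The
cover is supported on the samples. The algorithm reports failure with
probability $\exp(-\Omega(n^{1/6}))$, and otherwise its output is correct.
\end{theorem}

The algorithm in~\cite{BCST} solves only one conic program. We can keep that
feature at the cost of a logarithmic factor in the number of samples.

\begin{theorem}[Single Relaxation Theorem]\label{thm:single}
In the setting of Theorem~\ref{thm:main}, one conic program and
$O(n\log(n)/(\alpha-\beta)^2)$ samples suffice to compute the paired instance
and, w.h.p., a $\beta$-certificate whose cover has support size
$O(n/(\alpha-\beta)^2)$.
\end{theorem}

Spectral sparsification alone does not prove this under (C), because
$A\succeq B$ no longer implies $A\geK B$. We use the following replacement,
which handles all cones at once. We call $\cone\{ss\tp:s\in\cube\}$ the
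\emph{cut cone}.

\begin{theorem}[Cut Cone Sparsification Theorem]\label{thm:cut}
Let $\xi$ be any random vector in $\cube$, and let $\eps\in(0,1)$. From
$O(n\log(n)/\eps^2)$ independent samples of $\xi$, one can compute in
randomized polynomial time weights $y\ge0$ on $\cube$ with
$|\supp(y)|=O(n/\eps^2)$ and $\ones\tp y\le1+\eps$ such that, w.h.p.,
$\sum_s y_s\,ss\tp-\E\,\xi\xi\tp$ lies in the cut cone. On this event,
$\sum_s y_sf(s)\ge\E f(\xi)$ for every quadratic form $f$ that is nonnegative
on $\cube$.
\end{theorem}

\begin{remark}[New Cones]
Let $\K$ be generated by $\Psd$ and the matrices of the forms
$(s_1\pm s_i)(s_1\pm s_j)$ with $1<i<j$, and let $\D\coloneqq\K^*$. An
objective is then the sum of a positive semidefinite form and a weighted
Boolean 2-CSP. Hyperplane rounding has constant $2/\pi$,
by~\eqref{eq:arcsin} and the $0.796$ bound for directed cuts in~\cite{GW}.
This cone is neither polyhedral nor contained in $\Psd$, so neither main
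theorem of~\cite{BCST} applies. Hypothesis (C) holds.
\end{remark}

\begin{remark}[Tightness]
Section~\ref{sec:lower} gives three lower bounds for cones
satisfying~\eqref{eq:standing}. Support size $\Omega(n/(\alpha-\beta)^2)$ can
be necessary under (P). A cover made of independent samples from one
distribution can require $\Omega(n\log n)$ samples. If both (P) and (C) are
dropped, support size $\binom n2+1$ can be necessary.
\end{remark}

\subsection*{Additional Related Work}

The framework of~\cite{BCST} grew out of work on fractional cut
covers~\cite{BCST23}, which was later tested computationally~\cite{BCST26}.
For the polyhedral cones of Boolean 2-CSPs, \cite{BCST} already obtains
logarithmic support. We improve neither that bound nor the approximation
factors.

Linear-size sparsification in the order $\succeq$ is due to Batson, Spielman,
and Srivastava~\cite{BSS}; see also~\cite{CHS}. Newman and
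Rabinovich~\cite{NR} applied it to sums of cut metrics. Saunderson~\cite{Sau}
extended it to cones with suitable self-concordant barriers. His
approximations are two-sided, whereas the two-sided analogue of
Theorem~\ref{thm:cut} is false (Remark~\ref{rem:twosided}). The $\ell_1$
sparsifiers of Reis and Rothvoss~\cite{RR} have size linear in the dimension
of the function space, which is of order $n^2$ here. Elbassioni and
Makino~\cite{EM} find sparse solutions of covering SDPs using a maximization
oracle. They work in the order $\succeq$, and their iteration bound contains
an $n\log n$ term.

Several of our techniques have precedents. Srivastava and Vershynin~\cite{SV}
run a barrier argument along independent samples and obtain linear sample
bounds under moment assumptions, which are unavailable to us. Log-determinant
potentials appear in~\cite{EM} and in online row sampling~\cite{CMP}.
Proposition~\ref{prop:groth} is a variant of known Grothendieck-type
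inequalities~\cite{CW,FL}. Inverting~\eqref{eq:arcsin} with the sine function
is Krivine's idea~\cite{Kri}, and entrywise power series of positive
semidefinite matrices go back to Schoenberg~\cite{Sch}. The perturbation by a
multiple of $I$ and the passage from covers to certificates are taken
from~\cite{BCST}.

\section{Relaxations, Residuals, and Certificates}\label{sec:framework}

Except in Section~\ref{sec:lower}, we assume~\eqref{eq:standing} and one of
(P) and (C). For $W\in\K$ and $R\in\Sym$, define
\[
  \nu(W)\coloneqq\max_{Y\in\Ell(\D)}\ip WY,
  \qquad
  \nu^\circ(R)\coloneqq\inf\{\mu\ge0:\ R\leK\mu Y\text{ for some }Y\in\Ell(\D)\}.
\]
These are the relaxations of $\maxq$ and $\fevc$ from~\cite{BCST}. We allow
$R\notin\K^*$ because we will apply $\nu^\circ$ to the \emph{residual} left
by a partial cover. The function $\nu^\circ$ is positively homogeneous and
monotone under $\leK$. By~\eqref{eq:standing},
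\begin{equation}\label{eq:range}
  0\le\tr W\le\nu(W)
  \quad\text{and}\quad
  0\le s\tp Ws\le\nu(W)
  \qquad\text{for all }W\in\K,\ s\in\F.
\end{equation}

\begin{proposition}\label{prop:basic}
For every $Y\in\Ell$ and $R\in\Sym$,
\[
  Y\leK n^2I
  \qquad\text{and}\qquad
  \nu^\circ(R)=\sup\{\ip WR:\ W\in\K,\ \nu(W)\le1\}.
\]
\end{proposition}

\begin{proof}
Let $W\in\K$. Under either hypothesis, $s\tp Ws\ge0$ on all of $\cube$.
Averaging $(1\pm s_is_j)\,s\tp Ws$ over the cube gives $\tr W\pm2W_{ij}\ge0$
for $i\ne j$. Hence $\ip WY\le\tr W+\sum_{i\ne j}|W_{ij}|\le n^2\tr W$.

For $\mu\ge0$, the set $\mu\Ell(\D)-\K^*$ is convex, and it is closed because
$\Ell(\D)$ is compact. Its support function equals $\mu\nu(W)$ for $W\in\K$
and $+\infty$ otherwise. So it contains $R$ if and only if
$\ip WR\le\mu\nu(W)$ for all $W\in\K$. By homogeneity, this holds if and only
if the supremum is at most $\mu$.
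\end{proof}

We use exact real arithmetic, with access to Gaussian random variables. The
rounding algorithm runs in polynomial time, and input instances have positive
optimal value. We assume that each of the following \emph{conic programs} can
be solved to accuracy $\eta$ in time polynomial in the input size and
$1/\eta$.
\begin{enumerate}[label=(S\arabic*)]
\item Given $W\in\K$, find $Y\in\Ell(\D)$ and $x\in\R^n$ with
  $\Diag(x)-W\in\D^*$ and $\ip WY\ge(1-\eta)\ones\tp x$.
\item Given $Z\in\K^*$, find $\bar\mu>0$, $Y\in\Ell(\D)$, $W\in\K$, and
  $x\in\R^n$ with $Z\leK\bar\mu Y$, $\Diag(x)-W\in\D^*$, $\ones\tp x\le1$,
  and $\ip WZ\ge(1-\eta)\bar\mu$.
\item Given $R\in\Sym$, find $Y\in\Ell(\D)$ and $0\le\mu\le\nu^\circ(R)+\eta$
  with $R\leK\mu Y$.
\end{enumerate}
Up to a perturbation, (S1) and (S2) are the primal-dual pairs solved
in~\cite{BCST}. Program (S3) is the minimization half of (S2) with an
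arbitrary right-hand side. For $\D=\K=\Psd$, all three are ordinary SDPs. We
do not otherwise need the Slater-type conditions of~\cite{BCST}.

\begin{definition}[\cite{BCST}]\label{def:cert}
A \emph{$\beta$-certificate} for $(W,Z)\in\K\times\K^*$ is a tuple
$(\rho,\mu,\bar s,y,x)$ in which
\begin{enumerate}[label=(\roman*)]
\item $\rho,\mu\ge0$ and $\rho\mu=\ip WZ$;
\item $\bar s\in\F$ and $\bar s\tp W\bar s\ge\beta\rho$;
\item $y$ is a cover of $Z$ of weight at most $\mu/\beta$;
\item $\Diag(x)-W\in\D^*$ and $\ones\tp x\le\rho$.
\end{enumerate}
\end{definition}

Our certificates have $\rho,\mu>0$. Item (iv) gives $\maxq(W)\le\rho$. Every
cover $y'$ of $Z$ then satisfies $\rho\mu=\ip WZ\le\rho\,\ones\tp y'$, so
$\fevc(Z)\ge\mu$. Thus $\bar s$ and $y$ are both within a factor $\beta$ of
optimal.

\begin{proposition}\label{prop:reduction}
Let $0<\beta<\alpha$ and $\eps\coloneqq(\alpha-\beta)/(2\alpha)$. Given $W$
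or $Z$, one conic program yields the other member of a pair $(W,Z)$ and a
matrix $Y\in\Ell(\D)$ with the following property. Any cover of $Y$ of weight
at most $(1+\eps)/\alpha$ can be converted in polynomial time into a
$\beta$-certificate for $(W,Z)$ whose cover has the same support.
\end{proposition}

\begin{proof}
Take $\eta\coloneqq\eps$. Given $W$, solve (S1) and put $Z\coloneqq Y$,
$\bar\mu\coloneqq1$, and $\rho\coloneqq\ones\tp x$. Given $Z$, solve (S2) and
put $\rho\coloneqq1$. In both cases (iv) holds, $Z\leK\bar\mu Y$, and
$\mu\coloneqq\ip WZ/\rho\ge(1-\eps)\bar\mu$. Scaling the given cover of $Y$
by $\bar\mu$ produces a cover $y$ of $Z$ with
\[
  \ones\tp y\le\frac{(1+\eps)\mu}{(1-\eps)\alpha}
  \le\frac{\mu}{(1-2\eps)\alpha}=\frac\mu\beta.
\]
Let $\bar s$ maximize $s\tp Ws$ over $\supp(y)$. Then
$\rho\mu=\ip WZ\le(\mu/\beta)\,\bar s\tp W\bar s$, which is (ii).
\end{proof}

\section{Truncated Sampling and Sparsification}\label{sec:sampling}

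In this section, $\xi$ is a random vector in $\cube$, the vectors
$s_1,\dots,s_T$ are independent copies of $\xi$, and
\[
  X\coloneqq\E\,\xi\xi\tp,
  \qquad
  \hX\coloneqq\frac1T\sum_{i=1}^Ts_i^{}s_i\tp.
\]
With $T=O(n)$, the samples may miss some directions of $X$ entirely. Our
first result shows that the loss can be charged to a small part of the
probability mass of $\xi$, up to a multiple of $I$.

\begin{proposition}\label{prop:trunc}
Let $\lambda>0$. There are a matrix $P\in\cone\{ss\tp:\Pr(\xi=s)>0\}$ and a
number $p\ge0$, both functions of the samples, such that
\[
  \diag(P)=p\ones,\qquad
  X\preceq\hX+\lambda I+P,
  \qquad\text{and}\qquad
  \E\,p\le\frac{4n}{\lambda T}.
\]
\end{proposition}

To pass from $\preceq$ to $\leK$, we bound how negative an objective can be
on the elliptope.

\begin{proposition}\label{prop:groth}
For all $W\in\K$, $Y\in\Ell$, and $t\in(0,1]$,
\[
  -\ip WY\le\frac2t\tr W+3t^2\nu(W).
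\]
\end{proposition}

Together, these propositions give the estimate that drives our algorithm. All
three are proved in Appendix~\ref{app:concentration}.

\begin{proposition}\label{prop:round}
Suppose that $\xi$ takes values in $\F$. Let $0<\delta\le\Lambda$ and
$T\ge1152\,n\,\Lambda^{-2/3}\delta^{-4/3}$. Then
\[
  \Pr\big(\nu^\circ(X-\hX-\Lambda I)>\delta\big)\le\exp(-\delta^2T/2).
\]
\end{proposition}

When $\Lambda$ is large, this allows far fewer than $n$ samples. We use that
range to make the sample counts of successive rounds summable.

Theorems~\ref{thm:single} and~\ref{thm:cut} also use two known results.

\begin{proposition}[{see \cite[Theorem~1.1]{Tro}}]\label{prop:chernoff}
Let $\gamma\in(0,1)$ and $T\ge3(n+1)\gamma^{-2}\ln(2n^2)$. With probability
at least $1-1/n$, we have $-\gamma(X+I)\preceq\hX-X\preceq\gamma(X+I)$.
\end{proposition}

This is the matrix Chernoff bound for the matrices
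$(X+I)^{-1/2}(s_i^{}s_i\tp+I)(X+I)^{-1/2}$. They have mean $I$ and lie
between $0$ and $(n+1)I$, so the failure probability is at most
$2n\exp(-\gamma^2T/(3n+3))$.

\begin{proposition}[\cite{BSS,CHS}]\label{prop:bss}
Given $A_1,\dots,A_m\in\Psd$ with sum $Q$, and $\gamma\in(0,1)$, one can
compute in deterministic polynomial time a vector $y\in\R^m_+$ with
$O(n/\gamma^2)$ nonzero entries such that
$Q\preceq\sum_iy_iA_i\preceq(1+\gamma)Q$.
\end{proposition}

Both results leave an error that is small in the order $\preceq$. The next
proposition absorbs such errors. For any $M\in\Ell$, it finds a matrix
$G\succeq M/2$ and a whole spectral interval around $G$ that is realized, off
the diagonal and up to scaling, by distributions on the cube.

\begin{proposition}\label{prop:envelope}
Let $M\in\Ell$. Define $H_{ij}\coloneqq1-\sqrt{1-M_{ij}}$ and
$G\coloneqq H+I$. Then $H\in\Ell$ and $M\preceq2H$. Moreover, for every
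$A\in\Sym$ with $\frac12G\preceq A\preceq2G$, one can sample in polynomial
time a random vector $\zeta_A\in\cube$ such that
\[
  (\E\,\zeta_A^{}\zeta_A\tp)_{ij}=\frac{A_{ij}}{3\pi}
  \qquad\text{for all }i\ne j.
\]
\end{proposition}

Appendix~\ref{app:cut} proves Proposition~\ref{prop:envelope} and deduces
Theorem~\ref{thm:cut}.

\section{Simultaneous Approximation by Adaptive Rounding}

By Proposition~\ref{prop:reduction}, it remains to cover a given
$Y\in\Ell(\D)$ with weight at most $(1+\eps)/\alpha$. Put
$\gamma\coloneqq\eps/2$. We aim to cover $Y+\gamma I$, and treat the extra
$\gamma I$ as a budget for errors. Each round spends part of this budget and
passes a much smaller residual to the next round.

Set $m_1\coloneqq2^{-16}$ and $m_{j+1}\coloneqq m_j^{9/8}$. Let $J\ge1$ be
the least index with $m_J\le1/(4n^2)$. Then $J=O(\log\log n)$ and
$m_{j+1}\le m_j/4$. Define
\[
  a_0\coloneqq1+\gamma,\qquad b_0\coloneqq\gamma/4,
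  \qquad\text{and}\qquad
  a_j\coloneqq\gamma m_j,\qquad b_j\coloneqq\gamma m_j^{1/2}
  \quad\text{for }j\ge1.
\]
Here $a_j$ is the scale of the matrix treated in round $j$, and $b_j$ is the
budget spent in that round. For $0\le j<J$, set
\[
  \Lambda_j\coloneqq\frac{\alpha b_j}{a_j},\qquad
  \delta_j\coloneqq\frac{\alpha a_{j+1}}{2a_j},\qquad
  T_j\coloneqq\big\lceil1152\,n\,\Lambda_j^{-2/3}\delta_j^{-4/3}\big\rceil.
\]
Starting from $Y_0\coloneqq(Y+\gamma I)/a_0\in\Ell(\D)$, do the following for
$j=0,\dots,J-1$:
\begin{enumerate}
\item draw $T_j$ independent samples $s$ of $\xi_{Y_j}$, and let $\hX_j$ be
  the average of the matrices $ss\tp$;
\item solve (S3) with accuracy $a_{j+1}/2$ for the residual
  $R_j\coloneqq a_jY_j-(a_j/\alpha)\hX_j-b_jI$, obtaining $\mu_{j+1}$ and
  $Y_{j+1}\in\Ell(\D)$ with $R_j\leK\mu_{j+1}Y_{j+1}$;
\item if $\mu_{j+1}>a_{j+1}$, report failure and stop.
\end{enumerate}
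The output $y$ gives weight $a_j/(\alpha T_j)$ to each sample of round $j$,
counted with multiplicity.

\begin{proposition}\label{prop:adaptive}
Let $\eps\in(0,1)$. The algorithm draws $O(n/(\alpha\eps)^2)$ samples and
reports failure with probability $\exp(-\Omega(n^{1/6}))$. If it does not
report failure, then $y$ is a cover of $Y$ of weight at most
$(1+\eps)/\alpha$.
\end{proposition}

\begin{proof}
Suppose that no round fails. Since $Y_{j+1}\geK0$, round $j$ gives
\[
  a_jY_j\leK\frac{a_j}\alpha\hX_j+b_jI+a_{j+1}Y_{j+1}.
\]
Summing over $j$ and cancelling, we obtain
\[
  Y+\gamma I\leK\sum_sy_s\,ss\tp+\Big(\sum_{j<J}b_j\Big)I+a_JY_J.
\]
We have $\sum_jb_j\le\gamma/4+2^{-7}\gamma\le\gamma/2$. By
Proposition~\ref{prop:basic}, $a_JY_J\leK\gamma m_Jn^2I\leK(\gamma/4)I$.
Hence $y$ covers $Y$. Its weight is
$\sum_{j<J}a_j/\alpha\le(1+2\gamma)/\alpha=(1+\eps)/\alpha$.

Next we count samples. Both $\Lambda_0$ and $\delta_0$ are
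$\Theta(\alpha\gamma)$, so $T_0=O(n/(\alpha\gamma)^2)$. For $j\ge1$, we have
$\Lambda_j=\alpha m_j^{-1/2}$ and $\delta_j=\alpha m_j^{1/8}/2$, so
$T_j\le1+O(nm_j^{1/6}/\alpha^2)$. As $m_{j+1}\le m_j/4$, these later rounds
draw $O(n/\alpha^2)$ samples in total.

Finally, condition on the history before round $j$, and put
$X_j\coloneqq\E\,\xi_{Y_j}^{}\xi_{Y_j}\tp$. By~\eqref{eq:rounding},
\[
  R_j\leK\frac{a_j}\alpha\big(X_j-\hX_j-\Lambda_jI\big).
\]
The ratio $\delta_j/\Lambda_j$ equals $2^{-15}$ for $j=0$ and $m_j^{5/8}/2$
for $j\ge1$, so Proposition~\ref{prop:round} applies. Outside an event of
probability $\exp(-\delta_j^2T_j/2)$, it gives
$\nu^\circ(R_j)\le a_j\delta_j/\alpha=a_{j+1}/2$, and then the round
succeeds. Moreover,
\[
  \delta_j^2T_j/2\ge576\,n\,(\delta_j/\Lambda_j)^{2/3}.
\]
For $j=0$, this is at least $n/2$. For $1\le j<J$, it is at least
$288\,nm_j^{5/12}\ge144\,n^{1/6}$, because $m_j>1/(4n^2)$. A union bound over
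the rounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:psd}]
Combine Propositions~\ref{prop:reduction} and~\ref{prop:adaptive}, noting
that $\alpha\eps=(\alpha-\beta)/2$. We solve $J+1$ conic programs. Every
accuracy parameter is $\Omega(\eps n^{-9/4})$, so the running time is
polynomial in the input size and $1/(\alpha-\beta)$. Theorem~\ref{thm:psd} is
the case $\D=\K=\Psd$, where~\eqref{eq:arcsin} gives $\alpha=2/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take $\eps$ and $Y$ from Proposition~\ref{prop:reduction}. Under (C), every
matrix in the cut cone belongs to $\K^*$. We apply Theorem~\ref{thm:cut} to
$\xi_Y$ and divide the weights by $\alpha$. By~\eqref{eq:rounding}, the
result is w.h.p.\ a cover of $Y$, and its weight is at most
$(1+\eps)/\alpha$.

Under (P), put $\theta\coloneqq\eps/8$ and $\gamma\coloneqq\alpha\theta/2$.
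Draw $O(n\log(n)/\gamma^2)$ samples from the rounding of
$(1-\theta)Y+\theta I$. By Proposition~\ref{prop:chernoff}
and~\eqref{eq:rounding}, w.h.p.
\[
  \hX\succeq(1-\gamma)X-\gamma I
  \geK(1-\gamma)(1-\theta)\alpha Y+\big((1-\gamma)\alpha\theta-\gamma\big)I
  \geK(1-2\theta)\alpha Y.
\]
Proposition~\ref{prop:bss} gives a nonnegative combination $S$ of
$O(n/\theta^2)$ sampled matrices with $\hX\preceq S\preceq(1+\theta)\hX$.
Since $\succeq$ implies $\geK$ under (P), dividing its coefficients by
$(1-2\theta)\alpha$ gives a cover of $Y$. Reading off the diagonal, its
weight is at most $(1+\theta)/((1-2\theta)\alpha)\le(1+\eps)/\alpha$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Each example below has $\D=\cone\{ss\tp:s\in\F_0\}$ for a set
$\F_0\subseteq\cube$ of polynomial size. A rank-one sum of positive
semidefinite matrices has proportional summands, so $\F=\F_0\cup-\F_0$. Every
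$Y\in\Ell(\D)$ is a convex combination of the generators, which gives a
rounding algorithm with $\alpha=1$. These cones satisfy~\eqref{eq:standing},
but they are not full-dimensional.

\begin{proposition}\label{prop:lower}
Let $n\ge16$ be a power of two.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $n^{-1/2}\le\eps\le1/3$. For $\K=\Psd$, there are $\D$ and $Z$ such
  that every cover of $Z$ of weight at most $(1+\eps)\fevc(Z)$ has support
  size at least $n/(40\eps^2)$.
\item For $\K=\Psd$, there is $\D$ such that, for any distribution on $\F$,
  the probability that $T\le\frac18n\ln n$ independent samples support a
  cover of $I$ is at most $2/\sqrt n$.
\item There are $\D$, $\K$, and $Z$ such that every cover of $Z$ has support
  size at least $\binom n2+1$.
\end{enumerate}
\end{proposition}

In (i), the factor $\beta=1/(1+\eps)$ has $\alpha-\beta=\Theta(\eps)$, so the
bound matches Theorems~\ref{thm:main} and~\ref{thm:single}. The test vectors
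in its proof adapt the lower bound for graph sparsifiers in~\cite{BSS}.

\begin{proof}
(i) Let $k\coloneqq n/2$, and let $h_1,\dots,h_k$ be the rows of a Hadamard
matrix of order $k$. Take $\F_0\coloneqq\{(h_a,\pm h_b):1\le a,b\le k\}$. The
average of $ss\tp$ over $\F_0$ is $I$. We work in the orthonormal basis
formed by the vectors $(h_a,0)/\sqrt k$ and $(0,h_b)/\sqrt k$, and regard
these two families as the sides of a bipartite vertex set. The elements of
$\F_0$ become $\sqrt k\,(e_u\pm e_v)$, with $u$ and $v$ on opposite sides.

Put $d\coloneqq\lfloor1/(5\eps^2)\rfloor$, so that $1\le d\le k$. Choose a
$d$-regular bipartite graph on these vertices. Let $Z$ be the average of
$k(e_u+e_v)(e_u+e_v)\tp$ over its $kd$ edges $uv$. Comparing traces shows
that $\fevc(Z)=1$.

Suppose that $y$ is a cover of weight at most $1+\eps$ and support size at
most $kd/2$. Then $B\coloneqq\sum_sy_s\,ss\tp-Z$ is positive semidefinite,
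and $\tr B\le\eps n$. At least $kd/2$ edges $uv$ are \emph{unused}, in the
sense that $\supp(y)$ contains no multiple of $e_u\pm e_v$. For these edges,
$B_{uv}=-1/d$. Also, $B_{uv}=0$ for distinct $u,v$ on the same side. Let
$N(v)$ be the set of neighbors of $v$ along unused edges, and put
$x_v\coloneqq e_v+d^{-1/2}\sum_{u\in N(v)}e_u$. Then
\[
  0\le\sum_vx_v\tp Bx_v
  =\tr B-\frac2{d^{3/2}}\sum_v|N(v)|+\frac1d\sum_u|N(u)|\,B_{uu}
  \le2\eps n-\frac n{\sqrt d}.
\]
Thus $d\ge1/(4\eps^2)$, a contradiction. So the support size exceeds
$kd/2\ge n/(40\eps^2)$.

(ii) Let $\F_0$ consist of the rows of a Hadamard matrix of order $n$. A
cover of $I$ has full rank, so it uses every row up to sign. At least $n/2$
rows are sampled, up to sign, with probability at most $2/n$. Hence the
number $L$ of missed rows satisfies
$\E L\ge\frac n2(1-2/n)^T\ge\frac n2e^{-4T/n}\ge\sqrt n/2$. The events that
two distinct rows are missed are negatively correlated, since
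$1-q-q'\le(1-q)(1-q')$. Thus $\operatorname{Var}L\le\E L$, and Chebyshev's
inequality gives $\Pr(L=0)\le2/\sqrt n$.

(iii) The matrices $ss\tp$ span the space of symmetric matrices with constant
diagonal, which has dimension $r\coloneqq\binom n2+1$. By Carath\'eodory's
theorem, $I$ is a nonnegative combination of linearly independent matrices of
this form. Extend them to a basis $s_1^{}s_1\tp,\dots,s_r^{}s_r\tp$, and let
$W_1,\dots,W_r$ be the dual basis. Take $\F_0\coloneqq\{s_1,\dots,s_r\}$,
$\K\coloneqq\cone\{W_1,\dots,W_r\}$, and $Z\coloneqq\sum_is_i^{}s_i\tp$.
Testing a cover $y$ against $W_i$ gives $y_{s_i}+y_{-s_i}\ge1$ for every $i$.
\end{proof}

\begin{remark}[Two-Sided Approximation]\label{rem:twosided}
Theorem~\ref{thm:cut} has no two-sided version. Put
$x_i\coloneqq(1-s_is_n)/2$ for $i<n$. Let $\xi$ be uniform on the sign
vectors with $\sum_ix_i=2$, and let $X\coloneqq\E\,\xi\xi\tp$. Suppose that
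$S=\sum_sy_s\,ss\tp$ with $y\ge0$, and that both $S-X$ and $cX-S$ lie in the
cut cone for some $c$. On the cube, $(\sum_ix_i-2)^2$ and each $x_ix_j$ are
nonnegative and agree with quadratic forms in $s$. The first forces
$\sum_ix_i=2$ on $\supp(y)$. The others then force
$|\supp(y)|\ge\binom{n-1}2$.
\end{remark}

\section{Concluding Remarks and Future Directions}

For covers made of sampled vectors, our results determine the worst-case
number of samples under (P) at a fixed approximation gap. It is $\Theta(n)$
when the distribution may change between rounds, and $\Theta(n\log n)$ when
it may not. We leave three questions open:
\begin{enumerate}[label=(\roman*)]
\item Does Theorem~\ref{thm:main} hold with a constant number of conic
  programs?
\item For $\D=\K=\Psd$, do $O(n)$ hyperplane roundings of a single matrix
  suffice? Proposition~\ref{prop:lower}(ii) concerns a different cone $\D$.
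\item Is the factor $\eps^{-2}$ in the support bound of Theorem~\ref{thm:cut}
  necessary? Proposition~\ref{prop:lower}(i) restricts the available sign
  vectors, so it does not settle this.
\end{enumerate}

\appendix

\section{Concentration after Truncation}\label{app:concentration}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
We construct positive definite matrices $B_0,\dots,B_T$, where
$B_0\coloneqq\lambda TI$ and $B_i$ depends only on $s_1,\dots,s_i$. Write
$\E_\xi$ for the expectation over a fresh copy of $\xi$. Given $B_{i-1}$,
define
\[
  \ell(s)\coloneqq s\tp B_{i-1}^{-1}s,\qquad
  w(s)\coloneqq\frac1{1+2\ell(s)},\qquad
  M_i\coloneqq\E_\xi\,w(\xi)\,\xi\xi\tp,\qquad
  p_i\coloneqq1-\E_\xi\,w(\xi),
\]
and set $B_i\coloneqq B_{i-1}+s_i^{}s_i\tp-M_i$. The number
$\tau\coloneqq\tr(B_{i-1}^{-1}M_i)=\E_\xi(\ell w)$ is less than $1/2$. Since
$M_i\succeq0$, we have $M_i\preceq\tau B_{i-1}$. Hence $B_i$ is positive
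definite.

Put $C\coloneqq B_{i-1}+s_i^{}s_i\tp$. The eigenvalues of
$C^{-1/2}M_iC^{-1/2}$ are nonnegative and sum to at most $\tau$. Therefore
\[
  \det B_i\ge(1-\tau)\det C=(1-\tau)\big(1+\ell(s_i)\big)\det B_{i-1}.
\]
Jensen's inequality gives $\ln(1-\tau)\ge\E_\xi\ln(1-\ell w)$. With
$u\coloneqq\ell/(1+\ell)$, we also have
\[
  (1+\ell)(1-\ell w)=\frac{(1+\ell)^2}{1+2\ell}=\frac1{1-u^2}\ge e^{u^2}
  \qquad\text{and}\qquad
  1-w\le2u.
\]
It follows that
\begin{equation}\label{eq:drift}
  \E\big(\ln\det B_i-\ln\det B_{i-1}\bigm|s_1,\dots,s_{i-1}\big)
  \ge\E_\xi\,u^2\ge\tfrac14\E_\xi(1-w)^2\ge\tfrac14p_i^2.
\end{equation}

Define $P\coloneqq\frac1T\sum_i(X-M_i)$ and $p\coloneqq\frac1T\sum_ip_i$. As
$w\le1$, the matrix $P$ lies in the required cone, and $\diag(P)=p\ones$.
Furthermore,
\[
  0\prec\tfrac1TB_T=\hX+\lambda I+P-X.
\]
Each diagonal entry of this matrix is $\lambda+p$. Hadamard's inequality thus
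gives $\ln\det B_T-\ln\det B_0\le n\ln(1+p/\lambda)\le np/\lambda$.
Summing~\eqref{eq:drift} and using convexity of the square, we get
\[
  \frac T4(\E\,p)^2\le\frac14\sum_i\E\,p_i^2\le\frac n\lambda\,\E\,p.
\]
Hence $\E\,p\le4n/(\lambda T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:groth}]
Under (P), the left-hand side is nonpositive. Assume (C). Let $W_0$ be $W$
with its diagonal set to zero, and put
$m\coloneqq\max_{Y\in\Ell}|\ip{W_0}Y|$. We have
$\arcsin z=z+\sum_{k\ge3}c_kz^k$ on $[-1,1]$, where $c_k\ge0$ and
$\sum_kc_k=\pi/2-1$. Entrywise powers of $Y\in\Ell$ lie in $\Ell$ by the
Schur product theorem. Hence
\begin{equation}\label{eq:series}
  \big|\ip{W_0}{\arcsin[tY]}-t\ip{W_0}Y\big|\le(\pi/2-1)\,t^3m.
\end{equation}
Apply hyperplane rounding to $tY+(1-t)I$. By (C), \eqref{eq:arcsin},
and~\eqref{eq:range},
\begin{equation}\label{eq:sandwich}
  0\le\tr W+\tfrac2\pi\ip{W_0}{\arcsin[tY]}\le\nu(W).
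\end{equation}
Since $0\le\tr W\le\nu(W)$, the case $t=1$ of these two displays gives
$m\le\frac\pi2\nu(W)+(\frac\pi2-1)m$. So $m\le\frac\pi{4-\pi}\nu(W)$, and
$(\frac\pi2-1)m\le3\nu(W)$. For general $t$, \eqref{eq:series} and the left
inequality in~\eqref{eq:sandwich} now give
\[
  -\ip WY\le-\ip{W_0}Y\le\frac\pi{2t}\tr W+3t^2\nu(W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Set $t\coloneqq(\delta/\Lambda)^{1/3}\le1$ and $\lambda\coloneqq t\Lambda/12$.
Take $P$ and $p$ from Proposition~\ref{prop:trunc}. Then
$\hX+\lambda I+P-X=(\lambda+p)B$ for some $B\in\Ell$.

Let $W\in\K$ satisfy $\nu(W)\le1$. By~\eqref{eq:range}, $\tr W\le1$ and
$\ip WP\le p$. Proposition~\ref{prop:groth}, applied with parameters $t$ and
$1$, bounds $-\ip WB$ by both $\frac2t\tr W+3t^2$ and $5$. Thus
\begin{align*}
  \ip W{X-\hX}
  &=\lambda\tr W+\ip WP-\lambda\ip WB-p\ip WB\\
  &\le\frac{3\lambda}t\tr W+3\lambda t^2+6p
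  \ \le\ \Lambda\tr W+\frac\delta4+6p.
\end{align*}
By Proposition~\ref{prop:basic}, the random variable
$\Phi\coloneqq\nu^\circ(X-\hX-\Lambda I)$ is at most $\delta/4+6p$. Therefore
\[
  \E\,\Phi\le\frac\delta4+\frac{288\,n}{\Lambda^{2/3}\delta^{1/3}T}
  \le\frac\delta2.
\]
By Proposition~\ref{prop:basic} and~\eqref{eq:range}, replacing one sample
changes $\Phi$ by at most $1/T$. For such a function of $T$ independent
variables, McDiarmid's inequality~\cite{McD} states that
$\Pr(\Phi\ge\E\,\Phi+z)\le\exp(-2z^2T)$ for $z>0$. Take $z=\delta/2$.
\end{proof}

\section{Sparsification in the Cut Cone}\label{app:cut}

We write $\circ$ for the entrywise product. By the Schur product theorem,
$0\preceq A\preceq A'$ and $0\preceq B\preceq B'$ imply
$0\preceq A\circ B\preceq A'\circ B'$.

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
On $[-1,1]$, the function $1-\sqrt{1-z}$ is a power series whose coefficients
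are nonnegative and sum to $1$. Hence $H\in\Ell$. Expanding
$(1-H_{ij})^2=1-M_{ij}$ gives
\[
  M+H\circ H=2H.
\]
Both summands are positive semidefinite, so $M\preceq2H$ and
$H\circ H\preceq2H$. Consequently $G\circ G=H\circ H+3I\preceq3G$. By
induction, $G^{\circ k}\preceq3^{k-1}G$ for all $k\ge1$.

Let $\frac12G\preceq A\preceq2G$. Then
$0\preceq(A/6)^{\circ k}\preceq\frac13G$ for all $k\ge1$, and so
\[
  \sin[A/6]\succeq\frac A6-\sum_{k\ge3\text{ odd}}\frac{(A/6)^{\circ k}}{k!}
  \succeq\Big(\frac1{12}-\frac{\sinh(1)-1}3\Big)G\succeq0,
\]
because $\sinh(1)<5/4$. Raising the diagonal entries of $\sin[A/6]$ to $1$
gives a matrix in $\Ell$. Let $\zeta_A$ be its hyperplane rounding. Since
$0\preceq A\preceq2G$ and $\diag(G)=2\cdot\ones$, we have
$|A_{ij}|/6\le2/3<\pi/2$. By~\eqref{eq:arcsin}, the off-diagonal entries of
$\E\,\zeta_A^{}\zeta_A\tp$ are $\frac2\pi\cdot\frac{A_{ij}}6$.
\end{proof}

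\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Set $\kappa\coloneqq\eps/3$ and $\gamma\coloneqq\kappa/(60\pi)$, and put
$X\coloneqq\E\,\xi\xi\tp$. The algorithm has three steps, and uses the sample
size $T=O(n\log(n)/\gamma^2)$ from Proposition~\ref{prop:chernoff}.
\begin{enumerate}
\item Form $\hX$ from $T$ samples of $\xi$. Build $H$ and $G$ as in
  Proposition~\ref{prop:envelope}, with $M\coloneqq\hX$.
\item Let $\widehat N$ be the average of $ss\tp$ over $T$ independent samples
  $s$ of $\zeta_G$.
\item Apply Proposition~\ref{prop:bss} to the rank-one summands of
  $Q\coloneqq\hX+\kappa\widehat N$. This gives $S=\sum_sy_s\,ss\tp$ with
  $Q\preceq S\preceq(1+\gamma)Q$ and $|\supp(y)|=O(n/\eps^2)$.
\end{enumerate}
Comparing diagonal entries, we find
\begin{equation}\label{eq:weight}
  1+\kappa\le\ones\tp y\le(1+\gamma)(1+\kappa)\le1+\eps.
\end{equation}

Given step (1), the mean of $\widehat N$ is
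$N\coloneqq\frac1{3\pi}H+(1-\frac1{3\pi})I\preceq G$. With probability at
least $1-2/n$, the conclusion of Proposition~\ref{prop:chernoff} holds for
both $\hX$ and $\widehat N$. Assume that it does. Since $\gamma\le1/2$ and
$\hX\preceq2H$, we have $X+I\preceq2(\hX+I)\preceq4G$. Also $N+I\preceq2G$,
so $\widehat N\preceq2G$ and $Q\preceq4G$. Therefore
\[
  \pm(\hX-X)\preceq4\gamma G,\qquad
  \pm(\widehat N-N)\preceq2\gamma G,\qquad
  0\preceq S-Q\preceq4\gamma G.
\]
The total error
\[
  \Delta\coloneqq S-X-\kappa N=(S-Q)+(\hX-X)+\kappa(\widehat N-N)
\]
thus satisfies $\pm\Delta\preceq10\gamma G$. By the choice of $\gamma$, the
matrix $A\coloneqq G+(3\pi/\kappa)\Delta$ lies between $\frac12G$ and
$\frac32G$, so Proposition~\ref{prop:envelope} provides $\zeta_A$. For
$i\ne j$,
\[
  (S-X)_{ij}=\frac{\kappa G_{ij}}{3\pi}+\Delta_{ij}=\frac{\kappa A_{ij}}{3\pi},
\]
while each diagonal entry of $S-X$ equals $\ones\tp y-1$. We conclude that
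\[
  S-X=\kappa\,\E\,\zeta_A^{}\zeta_A\tp+(\ones\tp y-1-\kappa)\,I.
\]
The last coefficient is nonnegative by~\eqref{eq:weight}, and $I$ is the
average of $ss\tp$ over the cube. Hence $S-X$ lies in the cut cone.
\end{proof}

\end{document}
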